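# AN OPTIMAL BOUND ON THE SLOWING DOWN IN MODE COUPLING THEORY

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

When a liquid is supercooled its structure changes little, while its relaxation time $\tau$ grows by many orders of magnitude. Two laws are commonly used for this growth, the Vogel–Fulcher–Tammann (VFT) law and the power law of mode coupling theory (MCT):

$$\ln\tau\simeq \frac{A}{T-T_0}\,,\qquad\qquad \tau\sim (T-T_c)^{-\gamma}. \tag{1}$$

Both are discussed in Schilling's review [1]. The first is what the Adam–Gibbs and free-volume theories reproduce. The second is the central prediction of MCT [2,3], together with the statement that the density correlators tend to the largest solution of a static equation.

The power law comes from an expansion around a *generic* transition, and it does not exhaust the theory. The exponent $\gamma$ can be arbitrarily large, and there are higher order singularities $A_l$, $l\ge3$, for instance in attractive colloids [4]. Götze and Sjögren [5] and Götze and Sperl [6] treated these by formal expansions and found a critical decay $(\ln t)^{-2/(l-2)}$. They observed that the dynamic and static equations differ by a term quadratic in the slope with respect to $\ln t$. Balancing this term against the distance $\varepsilon$ from the transition suggests $\ln\tau\sim\varepsilon^{-(1/2-1/l)}$. Such expansions deal with one singularity at a time and have no error bounds. Infinite hierarchies of mode coupling equations can even produce activated laws [7].

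The rigorous results known to us are qualitative. Solutions exist and are unique [8,9,10], and their long-time limit exists under suitable conditions [9,11]. For overdamped motion this limit is the largest static solution, and it is approached exponentially away from singular points [9,12]. None of these results bounds $\tau$ near a transition.

In this article we determine how fast $\tau$ can diverge, without assuming anything about the type of singularity.

1) For overdamped motion, **all** vertices and **all** times $t>t_0$,
$$f_q\;\le\;\phi_q(t)\;\le\; f_q^{[\delta]},\qquad \delta=\frac{16\Lambda^2}{\ln^2(t/t_0)} . \tag{2}$$
Here $f_q$ is the nonergodicity parameter, and $f_q^{[\delta]}$ is its value after a constant $\delta$ has been added to the memory kernel. The time $t_0$ is microscopic and $\Lambda$ is an explicit norm of the vertices. For soft potentials $\Lambda$ is bounded independently of the volume and the wave number cutoff.

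2) At a distance $\Delta$ from the transition it follows that
$$\tau\le 4\Lambda\, t_0\exp\big(4\Lambda/\sqrt\Delta\big). \tag{3}$$
On a path that crosses the transition transversally this gives $\ln\tau\le C(T-T_c)^{-1/2}$, which excludes the VFT law.

3) For Newtonian motion, with or without friction, the same exponent holds for the time-averaged correlators, up to a logarithm and under a mild condition on the vertices.

4) In the exponent of Eq. (3), neither the power $1/2$ of $1/\Delta$ nor the power $1$ of $\Lambda$ can be lowered.

The 2nd chapter collects the equations and three tools. The upper bounds are derived in the 3rd and 4th chapters, and their optimality in the 5th.

## 2 MODE COUPLING EQUATIONS

### 2.1 Equations of motion

We consider $M$ normalized correlators $\phi_q(t)$ with $\phi_q(0)=1$ and memory kernels $m_q(t)=\mathcal F_q(\phi(t))$. Each $\mathcal F_q$ is a polynomial with nonnegative coefficients. We call the model *quadratic* if, as for a simple liquid,

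$$\mathcal F_q(f)=\sum_{k,p}V_{qkp}f_kf_p,\qquad V_{qkp}=V_{qpk}\ge0 .$$

With $*$ denoting convolution in time, the Newtonian equations are

$$\ddot\phi_q+\nu_q\dot\phi_q+\Omega_q^2\phi_q+\Omega_q^2\,m_q*\dot\phi_q=0,\qquad \dot\phi_q(0)=0, \tag{4}$$

where $\Omega_q>0$ and $\nu_q\ge0$. The overdamped equations are

$$\tau_q\dot\phi_q+\phi_q+m_q*\dot\phi_q=0,\qquad 0<\tau_q\le t_0 . \tag{5}$$

We use two published facts.

* **(a)** Eq. (5) has a unique solution. It has the form $\phi_q(t)=\int_{[0,\infty)} e^{-\Gamma t}\mu_q(d\Gamma)$ with probability measures $\mu_q$, and it decreases to the vector $f=f^{[0]}$ defined below [9].
* **(b)** For a quadratic model Eq. (4) has a unique solution. It has the form $\phi_q(t)=\int e^{i\omega t}\mu_q(d\omega)$ with symmetric probability measures $\mu_q$ [8,13].

Inequalities between vectors are meant componentwise, and $\mathbf 1=(1,\dots,1)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

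The strength of the coupling is measured by

$$w_{qk}=\max\Big\{\partial_k\mathcal F_q(\mathbf 1),\ \sum_p\partial_k\partial_p\mathcal F_q(\mathbf 1)\Big\}.$$

For a quadratic model $w_{qk}=2\sum_pV_{qkp}$. A mode $q$ is called *strong* if $\sum_kw_{qk}>1/2$. We put

$$w_k=\max_{q\ \rm strong}w_{qk},\qquad \Lambda=\max\Big\{1,\sum_kw_k\Big\}, \tag{6}$$

with $w_k=0$ if no mode is strong.

### 2.2 Statics and the distance from the transition

For $g\in[0,1)^M$ define the static defect

$$D_q(g)=\frac{g_q}{1-g_q}-\mathcal F_q(g).$$

For $\delta\ge0$ the map $g_q\mapsto(\mathcal F_q(g)+\delta)/(1+\mathcal F_q(g)+\delta)$ preserves order. Its iterates, started at $\mathbf 1$, decrease to the largest solution $f^{[\delta]}$ of the equations $D_q=\delta$. The same iteration shows that

$$D_q(g)\le\delta\ \text{ for all }q\quad\Longrightarrow\quad g\le f^{[\delta]} . \tag{7}$$

Moreover $f_q^{[\delta]}\ge\delta/(1+\delta)$, and $f^{[\delta]}$ decreases to $f=f^{[0]}$ as $\delta\downarrow0$. The model is a *liquid* if $f=0$ and a *glass* otherwise.

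For a quadratic model let $K=\max\{1,\max_q\mathcal F_q(\mathbf 1)\}$. Note that $K\le\Lambda$. We define

$$\Delta=\sup\Big\{\delta>0:\ \max_qf^{[\delta]}_q\le\frac1{2K}\Big\}, \tag{8}$$

with $\Delta=0$ if the set is empty. The largest component $f_*$ of $f^{[\delta]}$ obeys $f_*\le Kf_*^2+\delta$. A glass therefore has $\max_qf_q\ge1/K$, so $\Delta>0$ exactly in the liquid. The same inequality gives

$$f_q^{[\delta]}\le2\delta\qquad\text{for }\delta<\Delta . \tag{9}$$

The number $\Delta$ plays the role of the separation parameter of MCT, but it is defined at every kind of singularity. It can be compared with the relative distance from the critical hypersurface,

$$\varepsilon(V)=\sup\{\varepsilon'\ge0:\ (1+\varepsilon')V\text{ is a liquid}\}.$$

**Lemma 1.** *Let $V^c$ be a glass at which all modes freeze together, meaning that every nonzero solution of $D=0$ is strictly positive. Then $c\,\varepsilon\le\Delta\le K\varepsilon$ for all liquids $V$ close to $V^c$.*

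*Proof.* Insert the positive solution belonging to $V^c$ into Eq. (7) for the vertices $(1+\varepsilon')V$. This shows that $\varepsilon(V)\to0$ as $V\to V^c$.

For $\varepsilon<\varepsilon'<1$, the glass solution of $(1+\varepsilon')V$ has a component larger than $1/(2K)$. Its defect with respect to $V$ is at most $K\varepsilon'$. Hence $\Delta\le K\varepsilon$.

Suppose that liquids $V_j\to V^c$ satisfy $\varepsilon_j>j\Delta_j$. The vectors $g_j=f^{[2\Delta_j]}$ have a component above $1/(2K_j)$. Along a subsequence they converge to a nonzero solution for $V^c$, which is strictly positive. Thus $\mathcal F_q(g_j)\ge c$ for all $q$ and large $j$, and

$$\frac{g_{j,q}}{1-g_{j,q}}\le(1+2\Delta_j/c)\,\mathcal F_q(g_j).$$

By Eq. (7), $(1+2\Delta_j/c)V_j$ is a glass. So $\varepsilon_j\le2\Delta_j/c$, a contradiction. ∎

We call a temperature path *transversal* if $\Delta(T)\ge c\,(T-T_c)$ as $T\downarrow T_c$. At the points covered by Lemma 1, this just says that $\varepsilon$ vanishes no faster than linearly.

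### 2.3 Time averages

For $s>0$ write $\langle X\rangle_s=s\int_0^\infty e^{-st}X(t)\,dt=s\hat X(s)$. We need the means and variances

$$\Phi_q(s)=\langle\phi_q\rangle_s,\qquad \sigma_q^2(s)=\langle(\phi_q-\Phi_q(s))^2\rangle_s .$$

By (a) and (b), $\Phi_q(s)$ is nonnegative and nondecreasing in $s$. The Laplace transform of the equations of motion reads

$$\frac{\Phi_q}{1-\Phi_q}=r_q(s)+\langle\mathcal F_q(\phi)\rangle_s , \tag{10}$$

where $r_q=s(s+\nu_q)/\Omega_q^2$ for Eq. (4) and $r_q=s\tau_q$ for Eq. (5).

Expand $\mathcal F_q(\phi(t))$ around $\Phi(s)$. The linear term averages to zero. On $[-1,1]^M$ the second derivatives are bounded in modulus by their values at $\mathbf 1$. Taylor's formula and the Cauchy–Schwarz inequality then give

$$D_q(\Phi(s))\le r_q(s)+\frac12\big(\max_p\sigma_p\big)\sum_kw_{qk}\,\sigma_k . \tag{11}$$

This is a non-asymptotic counterpart of the observation in Refs. [5,6]. Both upper bounds follow by finding a value of $s$ at which all $\sigma_k$ are small and then applying Eq. (7).

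### 2.4 A comparison principle

**Lemma 2.** *Let $\phi$ solve Eq. (5). Let $\psi_q:[0,\infty)\to[0,1]$ be nonincreasing and right-continuous. Put $\psi_q(0-)=1$ and $\zeta_q=-d\psi_q$. Suppose that for all $q$, as measures on $[0,\infty)$,*

$$\psi_q\,dt\ \le\ \tau_q\,\zeta_q+\big(\mathcal F_q(\psi)*\zeta_q\big)\,dt . \tag{12}$$

*Then $\psi\le\phi$.*

*Proof.* Drop the index $q$. Put $\xi=-\dot\phi\ge0$ and $\tilde m=\mathcal F(\psi)$, and let $1$ denote the constant function. Since $1*\xi=1-\phi$ and $1*\zeta=1-\psi$, Eqs. (5) and (12) read

$$\tau\xi+(1+m)*\xi=1,\qquad \tau\zeta+(1+\tilde m)*\zeta\ge1 .$$

Convolving the second relation with $\xi$ and using the first gives

$$\psi-\phi\le\zeta*\xi*(\tilde m-m).$$

Eq. (5) implies $\xi\le\phi/\tau\le1/\tau$. Since $\zeta$ has mass at most one, $\zeta*\xi\le1/\tau$. Also $\tilde m-m\le Ce$, where $e=\max_k(\psi_k-\phi_k)_+$. Hence $e(t)\le C\int_0^te$, and Gronwall's lemma gives $e=0$. ∎

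## 3 UPPER BOUND: OVERDAMPED DYNAMICS

### 3.1 Derivation of the bound

**Theorem 1.** *For any polynomials $\mathcal F_q$ with nonnegative coefficients, the solution of Eq. (5) satisfies Eq. (2) for all $q$ and all $t>t_0$.*

*Proof.* The lower bound is part of (a). The upper bound takes three steps.

**1) The fluctuations are integrable on a logarithmic scale.** Put $x=\Gamma/s$. Under $\langle\cdot\rangle_s$ the function $e^{-\Gamma t}$ has mean $1/(1+x)$ and standard deviation

$$\frac{x}{(1+x)\sqrt{1+2x}}\le\frac{x}{(1+x)^{3/2}} .$$

By Minkowski's inequality,

$$\sigma_k(s)\le B_k(s):=\int\frac{x\,\mu_k(d\Gamma)}{(1+x)^{3/2}},\qquad \int_0^\infty B_k(s)\,\frac{ds}{s}\le2 . \tag{13}$$

**2) A mode cannot fluctuate much more than the modes that drive it.** Let $\chi(x)=x/(1+x)^2$ and

$$G_k(s)=s\Phi_k'(s)=\int\chi(x)\,\mu_k(d\Gamma).$$

In a product of correlators the rates $\Gamma$ add, and $\chi(x+y)\le\chi(x)+\chi(y)$. Applied to each monomial of $\mathcal F_q$, this gives

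$$s\frac{d}{ds}\langle\mathcal F_q(\phi)\rangle_s\le\sum_kw_{qk}G_k .$$

Now differentiate Eq. (10) and use $1-\Phi_q\le1/(1+s\tau_q)$:

$$G_q(s)\le\chi\Big(\frac1{s\tau_q}\Big)+\sum_kw_{qk}G_k(s). \tag{14}$$

The integral $\int_0^\infty y^{-1/2}(a+y)^{-2}dy=\frac\pi2a^{-3/2}$ yields the identity

$$\frac{x}{(1+x)^{3/2}}=\frac2\pi\int_1^\infty\chi(x/r)\,\frac{dr}{r\sqrt{r-1}} .$$

Replace $s$ by $rs$ in Eq. (14) and integrate with this positive weight. Each $G_k$ turns into $B_k$. Since $x(1+x)^{-3/2}\le x^{-1/2}$, we obtain

$$B_q(s)\le\sqrt{st_0}+\sum_kw_{qk}B_k(s). \tag{15}$$

Let $B_*=\max_qB_q$ and $H=\sum_kw_kB_k$. The sum in Eq. (15) is at most $H$ for a strong mode and at most $B_*/2$ for any other. Therefore

$$\sum_kw_{qk}B_k\le\max\{H,\,B_*/2\},\qquad B_*\le\max\{\sqrt{st_0}+H,\ 2\sqrt{st_0}\}. \tag{16}$$

**3) Choice of $s$.** Put $L=\ln(t/t_0)$. The interval $1/t\le s\le1/\sqrt{tt_0}$ has logarithmic length $L/2$, while $\int H\,ds/s\le2\Lambda$ by Eq. (13). So the interval contains a point $s$ with

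$$H(s)\le\frac{4\Lambda}{L},\qquad \sqrt{st_0}\le e^{-L/4}\le\frac{3}{2L}.$$

At this point Eq. (16) gives $B_*\le11\Lambda/(2L)$ and $\sum_kw_{qk}B_k\le4\Lambda/L$. Eq. (11) becomes

$$D_q(\Phi(s))\le\frac{9}{4L^2}+\frac{11\Lambda^2}{L^2}\le\frac{16\Lambda^2}{L^2}=\delta .$$

Hence $\Phi(s)\le f^{[\delta]}$ by Eq. (7). Finally, $e^{-x}\le1/(1+x)$ implies $\phi(t)\le\Phi(1/t)\le\Phi(s)$. ∎

### 3.2 The relaxation time

**Corollary.** *For every quadratic liquid, $\tau=\max_q\int_0^\infty\phi_q\,dt$ satisfies Eq. (3).*

*Proof.* Take $\delta<\Delta$ and $t_1=t_0e^{4\Lambda/\sqrt\delta}$. By Theorem 1, all $\phi_k(t)\le1/(2K)$ for $t\ge t_1$. Eq. (10) then gives

$$\hat\phi_q(s)\le\tau_q+\hat m_q(s)\le t_0+Kt_1+\tfrac12\max_k\hat\phi_k(s).$$

Thus $\hat\phi_q(s)\le4\Lambda t_1$. Let $s\to0$ and $\delta\to\Delta$. ∎

On a transversal path with bounded $\Lambda$ and $t_0$ we conclude that

$$\ln\tau\le C\,(T-T_c)^{-1/2}. \tag{17}$$

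This excludes every law $\ln\tau\sim(T-T_c)^{-\alpha}$ with $\alpha>1/2$, in particular the VFT law. Equivalently, the temperature at which $\tau$ reaches an observation time $t$ lies within $C/\ln^2t$ of $T_c$.

### 3.3 Simple liquids: volume and cutoff

Consider a liquid of density $n$ in a cubic box of volume $\mathcal V\ge1$ in $d$ dimensions. The modes are the nonzero wave vectors below some cutoff. The kernel is [1]

$$\mathcal F_{\vec q}(f)=\frac{n}{2\mathcal V}\sum_{\vec k+\vec p=\vec q}S_qS_kS_p\,\frac{[\vec q\cdot(\vec u(\vec k)+\vec u(\vec p))]^2}{q^4}\,f_{\vec k}f_{\vec p},\qquad \vec u(\vec k)=\vec k\,c(k),$$

where $S$ is the structure factor and $c(k)$ the direct correlation function. We assume that $S$ is bounded and that

$$|\vec u|+|\nabla\vec u|\le C(1+k)^{-\beta}\qquad\text{for some }\beta>d/2,$$

as is appropriate for soft potentials. Since $\vec u$ is odd,

$$w_{\vec q\vec k}\le\frac{C}{\mathcal V}\,\frac{|\vec u(\vec k)-\vec u(\vec k-\vec q)|^2}{q^2}. \tag{18}$$

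Summing over $\vec k$ gives at most $C/q^2$, so the strong modes lie in a fixed ball. For these modes the mean value theorem bounds Eq. (18) by $C(1+k)^{-2\beta}/\mathcal V$. Hence **$\Lambda$ is bounded uniformly in the volume and the cutoff**. For hard spheres $c(k)$ decays too slowly. The cutoff must then be kept fixed, and $\Lambda$ is still uniform in the volume.

The times $\tau_k=S_k/(D_0k^2)$, with $D_0$ the bare diffusion constant, diverge for $k\to0$. This does no harm. For any given $t_0$, at most $C\mathcal Vt_0^{-d/2}$ modes have $\tau_k>t_0$. Since $w_{\vec q\vec k}\le C/\mathcal V$, they contribute at most $\delta'=Ct_0^{-d/2}$ to any kernel.

Delete these slow modes and add the constant $\delta'$ to the remaining kernels. This does not increase $\Lambda$. By Lemma 2, the solution of the reduced model dominates the original correlators. Theorem 1 and Eq. (7) then give $\phi_q(t)\le f_q^{[\delta+\delta']}$. With $t_0=\sqrt t$ and $t\ge2$, in microscopic units, we arrive at

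$$\phi_q(t)\le f_q^{[C/\ln^2t]}\qquad\text{whenever }\tau_q\le\sqrt t , \tag{19}$$

where $C$ does not depend on the volume or, for soft potentials, on the cutoff.

## 4 UPPER BOUND: NEWTONIAN DYNAMICS

With inertia, step 1) above fails. A narrow resonance at frequency $\omega$ keeps $\sigma_k(s)$ large for all $s$ between its width and $\omega$. We show that mode coupling itself prevents such resonances, under the following assumption.

**(H)** *There is a mode $o$ with $V_{qqo}>0$ and $V_{oqq}>0$ for all $q$.*

For an isotropic liquid on a grid of wave numbers, take for $o$ the smallest wave number. The triangle $(q,q,o)$ exists for every $q$, so (H) holds unless one of these vertices vanishes accidentally.

**Theorem 2.** *Let $\phi$ solve Eq. (4) for a quadratic model obeying (H), where $\nu_q=0$ is allowed. There are constants $C$ and $\delta_0$ such that, for $0<\delta\le\delta_0$,*

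$$\Phi(1/t)\le f^{[\delta]}\qquad\text{for all }t\ge\exp\big(C\delta^{-1/2}\ln(1/\delta)\big). \tag{20}$$

*The constants depend only on $M$ and on upper bounds for $K$, $\nu_q$, $1/\Omega_q$, $1/V_{qqo}$ and $1/V_{oqq}$.*

*Proof.* Let $\mathcal L(x)=1/(1+x^2)$. The spectral weight near $\omega$ at resolution $s$ is

$$P_q(s,\omega)=s\,{\rm Re}\,\hat\phi_q(s+i\omega)=\int\mathcal L\Big(\frac{\omega-\omega'}{s}\Big)\mu_q(d\omega') ,$$

so that $P_q(s,0)=\Phi_q(s)$. The kernel $m_q$ has the spectral measure $\sum V_{qkp}\,\mu_k*\mu_p$. Since $\mathcal L(x-y)\ge\frac12\mathcal L(x)\mathcal L(y)$,

$$W_q(s,\omega):=s\,{\rm Re}\,\hat m_q(s+i\omega)\ge\frac12\sum_{k,p}V_{qkp}\,P_k(s,\omega)\,\Phi_p(s). \tag{21}$$

**1) There are no narrow resonances.** Suppose that $\Phi_k(s)\ge\delta/2$ for some $k$. Use Eq. (10) for the mode $o$, and Eq. (21) at $\omega=0$. Because $V_{okk}>0$, they give $\Phi_o(s)\ge c\delta^2$. Because $V_{qqo}>0$, Eq. (21) then gives

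$$W_q(s,\omega)\ge c\delta^2P_q(s,\omega)\qquad\text{for all }q\text{ and }\omega .$$

For $z=s+i\omega$, the transform of Eq. (4) can be written as

$$\hat\phi_q(z)=\frac1z-\frac1{z^2Z_q},\qquad Z_q=\frac1z+\frac{z+\nu_q}{\Omega_q^2}+\hat m_q(z).$$

Here $|Z_q|\ge{\rm Re}\,Z_q\ge W_q/s$. With $y=s/|\omega|$ it follows that

$$P_q\le y+\frac{y^2}{W_q}\le y+\frac{y^2}{c\delta^2P_q}.$$

Solving this quadratic inequality yields

$$P_q(s,\omega)\le\frac{C}{\delta}\,\frac{s}{|\omega|}. \tag{22}$$

A similar argument bounds the solutions of quadratic vector equations in random matrix theory [14].

**2) Bound on the fluctuations.** Keep the supposition of step 1) and put $R=\delta^{-3}$. Split each $\phi_k$ into the contributions of three frequency ranges.

* The part with $|\omega|\le s/R$ differs from a constant by at most $ts/R$. Its standard deviation is at most $\sqrt2/R$.
* The part with $s/R<|\omega|\le Rs$ is bounded by the $\mu_k$-mass of this window, which we call $\rho_k(s)$.
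* The part with $|\omega|>Rs$ has mean square $\iint\mathcal L((\omega-\omega')/s)\,\mu_k(d\omega)\mu_k(d\omega')$, with both integrals over this range. By Eq. (22) this is at most $C/(\delta R)=C\delta^2$.

Together these give

$$\sigma_k(s)\le\rho_k(s)+C\delta . \tag{23}$$

**3) Choice of $s$.** Let $N=\lceil2M\sqrt{K/\delta}\,\rceil$ and $s_j=\delta^2R^{-2j}$ for $0\le j<N$. The windows belonging to the $s_j$ are disjoint. For at least one $j$ we therefore have

$$\sum_k\rho_k(s_j)\le M/N\le\tfrac12\sqrt{\delta/K}.$$

If all $\Phi_k(s_j)<\delta/2$, then $\Phi(s_j)\le f^{[\delta]}$, because $f_k^{[\delta]}\ge\delta/(1+\delta)$. Otherwise Eq. (23) applies, and Eq. (11) gives for small $\delta$

$$D_q(\Phi(s_j))\le C\delta^2+K\max_k\sigma_k^2\le\frac\delta2+C\delta^2\le\delta .$$

Again $\Phi(s_j)\le f^{[\delta]}$. Since $s_j\ge\delta^{6N}$ and $\Phi$ is nondecreasing, Eq. (20) follows. ∎

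In the Newtonian case, define $\tau$ as the first time $t$ at which all averages $\Phi_q(1/t)$ have fallen to $1/(2K)$. Taking $\delta=\Delta/2$ for small $\Delta$, we obtain

$$\ln\tau\le C\,\Delta^{-1/2}\ln(1/\Delta). \tag{24}$$

On a transversal path the VFT law is thus excluded for Newtonian motion as well.

## 5 OPTIMALITY OF THE BOUND

**Theorem 3.** *For every $\kappa<1/2$ there are constants $c,C,\varepsilon_0>0$ and quadratic glass models $V^{(J)}$, $J=1,2,\dots$, with the following property. For every $J$ and every $0<\varepsilon\le\varepsilon_0$, the overdamped model with vertices $V^{(J)}/(1+\varepsilon)$ and $\tau_q=1$ is a liquid, and*

$$\Lambda\le CJ,\qquad\Delta\ge c\,\varepsilon,\qquad\ln\tau\ge c\,J\,\varepsilon^{-\kappa}. \tag{25}$$

In particular $\ln\tau\ge c\,\Lambda\Delta^{-\kappa}$. Letting $\varepsilon\to0$ or $J\to\infty$ shows that neither power in the exponent of Eq. (3) can be lowered. For the same reason, $\ln^2$ in Eq. (2) cannot be replaced by a higher power.

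### 5.1 A static criterion for slow relaxation

**Lemma 3.** *Let $\phi$ solve Eq. (5), and let $\phi(t_1)\ge g^0\ge g^1\ge\dots\ge g^N\ge0$ for some $t_1>0$. Suppose that for all $q$ and $1\le n\le N$*

$$(1-g_q^n)\,D_q(g^n)\le\big(g_q^{n-1}-g_q^n\big)\big(\mathcal F_q(g^{n-1})-\mathcal F_q(g^n)\big). \tag{26}$$

*Then $\phi(2^Nt_1)\ge g^N$.*

*Proof.* Let $\psi=\phi$ on $[0,t_1)$, $\psi=g^n$ on $[2^{n-1}t_1,2^nt_1)$, and $\psi=0$ afterwards. Eq. (12) is clear in the first and the last range.

Let $t$ lie in the $n$-th interval. The measure $\zeta_q$ has mass $1-g_q^n$ on $[0,t]$. At least $g_q^{n-1}-g_q^n$ of this mass sits at $t'=2^{n-1}t_1$, and there $\psi(t-t')\ge g^{n-1}$. For all other $t'$ we have $\psi(t-t')\ge g^n$. Hence

$$(\mathcal F_q(\psi)*\zeta_q)(t)\ge(1-g_q^{n-1})\,\mathcal F_q(g^n)+(g_q^{n-1}-g_q^n)\,\mathcal F_q(g^{n-1}).$$

By Eq. (26) the right side is at least $g_q^n$. Lemma 2 and the continuity of $\phi$ complete the proof. ∎

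### 5.2 A quadratic model with a degenerate transition

Fix an even $l\ge4$ with $1/2-1/l\ge\kappa$. We construct a *block* of modes $x,z,y_2,\dots,y_{P-1}$, and write $y_1=x$. Its kernels are

$$\mathcal F_z=\frac{x^2}{\eta},\qquad\mathcal F_{y_n}=\eta\,x\,y_{n-1},\qquad\mathcal F_x=v_1xz+\sum_{n=2}^Pv_n\,\eta^{2-n}\,x\,y_{n-1}. \tag{27}$$

The integer $P>l$ and the positive numbers $\eta$ and $v_n$ will be chosen below.

For given $x$, the static equations of the other modes have the unique solution

$$Z=\frac{x^2}{\eta+x^2},\qquad Y_1=x,\qquad Y_n=\frac{\eta xY_{n-1}}{1+\eta xY_{n-1}} .$$

At these values $\mathcal F_x$ equals $h(x)=\sum_nv_nh_n(x)$, where $h_1=xZ$ and $h_n=\eta^{2-n}xY_{n-1}$ for $n\ge2$. By induction, $0\le h_n\le x^n$ on $[0,1]$. Moreover $h_n\to x^n$ in $C^l(I)$ as $\eta\to0$, where $I=[1/4,3/4]$.

Choose $\theta>0$ so small that all coefficients of

$$p(x)=\theta\,x\,(x-\tfrac12)^l=\sum_n\theta_nx^n$$

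have modulus at most $1/2$. Put $v_n=1-\theta_n-e_n$, with $e_n=0$ for $n>l$. Then

$$\frac{x}{1-x}-h(x)=p(x)+E(x)+\sum_{n\le l}e_nh_n(x), \tag{28}$$

$$E(x)=\frac{x^{P+1}}{1-x}+\sum_{n\le P}(1-\theta_n)\big(x^n-h_n(x)\big)\ \ge\ 0 .$$

Taking first $P$ large and then $\eta$ small makes $E$ as small as we like in $C^l(I)$.

We determine $e_1,\dots,e_l$ by requiring that $E+\sum e_nh_n$ and its first $l-1$ derivatives vanish at $x=1/2$. As $\eta\to0$, the matrix of this linear system tends to the Wronskian matrix of $x,\dots,x^l$ at $1/2$, which is invertible. So the $e_n$ are also as small as we like, and we may assume $v_n\ge1/4$.

On $I$, Taylor's formula bounds $|E+\sum e_nh_n|$ by an arbitrarily small multiple of $(x-\frac12)^l$. Outside $I$ we have $p\ge\theta4^{-l}x$, $E\ge0$ and $|\sum e_nh_n|\le x\sum|e_n|$. Consequently the parameters can be fixed so that

$$\frac{x}{1-x}-h(x)>0\ \text{ on }(0,1)\setminus\{\tfrac12\},\qquad 0\le\frac{x}{1-x}-h(x)\le\theta\,(x-\tfrac12)^l\ \text{ on }I . \tag{29}$$

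The block is therefore a glass. Its only nonzero static solution has $x=1/2$ and is strictly positive.

Now divide all vertices by $1+\varepsilon$, and let $h_\varepsilon$ be the resulting function. Since $h_\varepsilon\le h/(1+\varepsilon)$, the block becomes a liquid. By Lemma 1 its distance $\Delta_1$ from the transition satisfies $\Delta_1\ge c\varepsilon$.

The function $h_\varepsilon$ is smooth in $(x,\varepsilon)$. It is a sum of nondecreasing terms, one of which is $v_2x^2/(1+\varepsilon)$. With $\rho=\varepsilon^{1/l}$ and $\varepsilon$ small, we thus have

$$\frac{x}{1-x}-h_\varepsilon(x)\le C_1\varepsilon,\qquad h_\varepsilon'(x)\ge c_1\qquad\text{for }|x-\tfrac12|\le\rho . \tag{30}$$

### 5.3 Proof of Theorem 3

To obtain $V^{(J)}$, take $J$ copies of the block and add the term $x^{(j)}x^{(j-1)}$ to the kernel of $x^{(j)}$ for $j\ge2$. Each block then holds the next one frozen until it has itself relaxed. The model $V^{(J)}$ is a glass because its first block is one. Clearly $\Lambda\le CJ$, and $K\le K'$ with $K'$ independent of $J$.

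**1) The distance from the transition.** Divide the vertices by $1+\varepsilon$ and let

$$\delta=\min\{\Delta_1/6,\ 1/40,\ 1/(8K')\}.$$

We show by induction on $j$ that all components of $f^{[\delta]}$ are at most $4\delta$. For the first block this follows from Eq. (9).

If it holds for block $j-1$, then block $j$ has a defect of at most $5\delta$ with respect to the isolated block. By Eqs. (7) and (9), its components are at most $10\delta$. Its defect is then in fact at most $\delta+40\delta^2\le2\delta$, so its components are at most $4\delta$.

Since $4\delta\le1/(2K')$, we conclude that $\Delta\ge\delta\ge c\varepsilon$.

**2) The relaxation time.** Put $a=\sqrt{C_1\varepsilon/c_1}$ and $N_1=\lfloor2\rho/a\rfloor$. We define a sequence $g^n$ by prescribing the $x^{(j)}$. The modes $z$ and $y_n$ always take their static values for the current $x$ of their block.

At the start all $x^{(j)}=\frac12+\rho$. The first block then lowers its $x$ by $a$ in each of $N_1$ steps. In the next step it is set to zero, and at the same time the second block begins its own $N_1$ steps. This continues until block $J$ has finished, after $N=JN_1$ steps.

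The right side of Eq. (26) is never negative. The inequality holds in each of the four possible cases.

* For the modes $z$ and $y_n$ the defect is zero.
* For a block that has been set to zero the defect is not positive.
* For a waiting block the predecessor has $x\ge1/4$. The defect is at most $C_1\varepsilon-1/(8(1+\varepsilon))$, which is negative.
* For the moving block the left side is at most $C_1\varepsilon$ by Eq. (30), and the right side is at least $c_1a^2=C_1\varepsilon$.

All components of $g^0$ are at most $1-c_0$, with $c_0>0$ independent of $J$ and $\varepsilon$. Since $-\dot\phi_q\le\phi_q$, we have $\phi_q(t)\ge e^{-t}$. Lemma 3 therefore applies with $t_1=c_0$. The last block ends with $x\ge1/4$, so

$$\tau\ge\tfrac14\,c_0\,2^{JN_1},\qquad N_1\ge c\,\varepsilon^{1/l-1/2}.$$

For small $\varepsilon$ this proves Eq. (25). ∎

## 6 SUMMARY

We have shown that the statics of MCT controls its dynamics at every finite time. An overdamped correlator at time $t$ lies between the nonergodicity parameter of the given model and that of a model whose kernel is larger by $16\Lambda^2/\ln^2(t/t_0)$. This supplements the maximum property with a rate that is valid for all vertices and at all singularities.

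As a consequence, $\ln\tau$ grows at most like the inverse square root of the distance from the transition. Quadratic models come arbitrarily close to this power. Newtonian motion obeys the same bound up to a logarithm. The VFT law is therefore out of reach of ideal MCT on transversal paths.

The scope of these statements is as follows.

* At a generic transition the power law in Eq. (1) is much sharper than Eq. (3). The bound is optimal over the class of all vertices, not for each model.
* Transversality is needed to pass from $\Delta$ to $T-T_c$. A tangential path with $\varepsilon\propto(T-T_c)^3$ in the model of Theorem 3 with $\kappa>1/3$ diverges faster than the VFT law.
* The optimality is proved for overdamped motion and general quadratic vertices. We do not claim that these vertices derive from a pair potential.

Several problems remain open:

(i) removing the logarithm and the time average from Theorem 2, and making its constants independent of $M$;

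(ii) extending the bounds to the matrix-valued equations for mixtures and molecular liquids;

(iii) treating hard spheres without a wave number cutoff.
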